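# Variable selection in high-dimensional measurement error models

Claude

*Autonomous unpublished manuscript*

Penalized estimating equations can select variables in measurement error models that have no usable likelihood. Ma and Li (2010) proved their oracle property when the number $d$ of coefficients satisfies $d^5/n\to0$. We obtain the oracle property when $s\log d\le cn$, where $s$ is the number of non-zero coefficients, and we allow these coefficients to be as small as a constant multiple of $\sqrt{\log d/n}$. For coefficient vectors of bounded norm, both conditions are optimal up to constants. The original equations cannot reach this range: we show that they work when $s^2/n\to0$ and can fail beyond it. Our remedy is to give each observation a random complex weight whose mean is one and whose higher moments are all zero. The theory assumes an analytic estimating function with exponential tails, and it extends to semi-parametric models with Hölder smoothness above $1/4$. For linear and logistic regression with errors in all covariates, the estimator is computable in polynomial time without an initial estimate.

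## 1. Introduction

When a covariate is observed only through a noisy surrogate, the likelihood involves its unknown distribution, and inference usually rests on estimating equations (Carroll, Ruppert, Stefanski and Crainiceanu (2006)). Stefanski and Carroll (1987) found unbiased equations for generalized linear models, Tsiatis and Ma (2004) for general parametric models, and Ma and Carroll (2006) for semi-parametric models. Ma and Li (2010) added the SCAD penalty of Fan and Li (2001). They proved an oracle property when $d^5/n\to0$ and the penalty level is much larger than $\sqrt{d/n}$, and they left the case $d>n$ open. Our aim is to find the full range of dimensions in which this property can be had.

Several parts of the problem have been studied since. Loh and Wainwright (2012) and Datta and Zou (2017) treated high-dimensional linear measurement error models, and Jiang, Zhou, Liu and Ma (2023) treated Poisson models. Sørensen, Frigessi and Thoresen (2015) examined a penalized logistic score by simulation. Loh and Wainwright (2017) proved support recovery without incoherence conditions; their result for generalized linear models requires $n\gtrsim s^3\log d$. Closest to our setting, Gauss and Nagler (2024) established the oracle property for general penalized estimating equations, under conditions that in standard cases require $s^2\log d=o(n)$.

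The obstacle at $s\asymp\sqrt n$ is a bias of order $s/n$, which is present even when the true model is known (Portnoy (1988)). For unpenalized equations, Lin, Su, Mou, Ding and Wainwright (2024) showed that the jackknife restores normality up to about $d=n^{2/3}$. Higher-order corrections were developed by Robins, Li, Tchetgen and van der Vaart (2008) and by Bonhomme, Jochmans, Newey and Weidner (2026). For sufficiently smooth functionals of a mean, including linear regression coefficients, Chang and Kuchibhotla (2026) reached $d\log^2n=o(n)$ under weak moment conditions. These results do not address selection.

We remove the bias by placing random complex weights in the penalized equations. This gives selection consistency and asymptotic normality with the oracle variance for $s\log d\le cn$. With no penalty, it gives normality for nonlinear estimating equations when $d\log d\le cn$. The method needs no sample splitting and no estimate of the bias.

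Complex randomization goes back to Stefanski (1989), who added imaginary normal noise to cancel measurement error. The moment sequence of our weights appears as a formal device, the singleton umbra, in the theory of $k$-statistics (Di Nardo, Guarino and Senato (2008)). We know of no earlier use of such weights in estimating equations.

Section 2 treats parametric models and shows that the range is optimal. Section 3 treats semi-parametric models. Section 4 gives an algorithm and two examples, and Section 5 discusses the assumptions. The Appendix contains the regularity conditions and all proofs.

## 2. Parametric measurement error models

The model consists of a density $p_{Y|X,Z}(Y|X,Z,\beta)$ and a known error density $p_{W|X,Z}$. The law of $(X,Z)$ is unspecified. We observe independent copies $D_1,\dots,D_n$ of $D=(W,Z,Y)$. Let $S(D,\beta)$ be a $d$-dimensional estimating function with mean zero at the true value $\beta_0$.

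Let $I$ index the non-zero coefficients together with any that are left unpenalized, and put $s=|I|\ge1$. Let $\beta_{\min}$ be the smallest $|\beta_{0j}|$ over penalized $j\in I$. Write
$$S^0=S(D,\beta_0),\qquad J=E\,\partial S(D,\beta_0)/\partial\beta^{\mathrm T},\qquad F=\operatorname{cov}(S_I^0).$$
All these quantities may depend on $n$. The symbol $\|\cdot\|$ denotes the Euclidean or the operator norm.

Let $\omega=2e^{\mathrm i\phi}$, where $\phi$ has density $(1+\cos\phi)/(2\pi)$ on $(-\pi,\pi]$. Then $E\omega=1$, $E\omega^r=0$ for $r\ge2$, and $\operatorname{var}(\operatorname{Re}\omega)=1$. Hence, for every $f$ holomorphic near the disc $|z|\le2$,
$$Ef(\omega)=f(0)+f'(0).\tag{2.1}$$
Averaging over the weight of an observation thus keeps its linear effect on an estimator and deletes all its nonlinear effects.

Draw independent copies $\omega_{ib}$ of $\omega$, for $i\le n$ and $b\le B$, independently of the data. Put
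$$Q^b(\beta)=n^{-1}\sum_{i=1}^n\omega_{ib}S(D_i,\beta),\qquad\beta\in\mathbb C^d.$$
For each $b$, our penalized estimating equations are
$$Q^b_j(\beta)=p'_\lambda(|\beta_j|)\frac{\beta_j}{|\beta_j|}\ \text{ if }\beta_j\ne0,\qquad |Q^b_j(\beta)|\le\lambda\ \text{ if }\beta_j=0.\tag{2.2}$$
Here $p'_\lambda(x)=\min\{\lambda,(a\lambda-x)_+/(a-1)\}$, with $a>2$, is the SCAD derivative. For an unpenalized coefficient we take $\lambda=0$. Given solutions $\hat\beta^1,\dots,\hat\beta^B$, the estimator is
$$\hat\beta=B^{-1}\sum_{b=1}^B\operatorname{Re}\hat\beta^b.\tag{2.3}$$
With all weights equal to one, (2.2) is the equation of Ma and Li (2010) in subgradient form. We first study the equations restricted to the true model.

**Theorem 1.** *Assume conditions (A1)–(A3) in the Appendix. There are constants $c,C>0$, depending only on the constant $C_0$ in those conditions, with the following property. Let $s\log d\le cn$ and $B=o(n)$, and let $t_n\to\infty$ with $t_n\ge\log(dB)$. With probability tending to one, for every $b\le B$ the equations $Q^b_I(\beta)=0$, $\beta_{I^c}=0$ have a locally unique root $\hat\beta^b$, and*
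$$\|\hat\beta^b-\beta_0\|_\infty+\|Q^b(\hat\beta^b)\|_\infty\le C\sqrt{t_n/n}.$$
*Moreover, $\|\hat\beta-\beta_0\|=O_p(\sqrt{s/n})$.*

The neighborhood in which the root is unique is specified after the conditions in the Appendix. The bound contains no term of order $s/n$, and this yields the oracle property.

**Theorem 2.** *In the setting of Theorem 1, suppose that $\sqrt n\lambda\to\infty$ and*
$$2C\sqrt{\log(dB)/n}\le\lambda\le\beta_{\min}/(a+1).\tag{2.4}$$
*Let $v\in\mathbb R^I$ be any non-random unit vector.*

(i) *With probability tending to one, every $\hat\beta^b$ solves (2.2), and $\operatorname{sign}\hat\beta_j=\operatorname{sign}\beta_{0j}$ for all penalized $j$.*

(ii) *With $\bar\omega_i=B^{-1}\sum_b\operatorname{Re}\omega_{ib}$,*
$$\sqrt n\,v^{\mathrm T}J_{II}(\hat\beta_I-\beta_{0I})=-n^{-1/2}\sum_{i=1}^n\bar\omega_i\,v^{\mathrm T}S_I(D_i,\beta_0)+o_p(1).\tag{2.5}$$
*If $\|F^{-1}\|$ is bounded, then*
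$$\sqrt{n/(1+B^{-1})}\;v^{\mathrm T}F^{-1/2}J_{II}(\hat\beta_I-\beta_{0I})\xrightarrow{\mathrm D}N(0,1).$$

(iii) *If $B\to\infty$, then $n$ times the sample variance of $v^{\mathrm T}\operatorname{Re}\hat\beta_I^b$, $b\le B$, equals $v^{\mathrm T}J_{II}^{-1}FJ_{II}^{-\mathrm T}v+o_p(1)$.*

When $B\to\infty$, however slowly, part (ii) is the oracle limit (2.7) of Ma and Li (2010). Part (iii) supplies standard errors. No incoherence condition is needed, and $J$ need not be symmetric or definite.

The next result describes how far the unweighted equations go.

**Proposition 1.** (i) *If also $s^2/n\to0$, then Theorem 1 and Theorem 2(i), (ii) hold for unit weights, with $1+B^{-1}$ replaced by $1$.*

(ii) *Let $2\le s<d$ and $s=o(n)$. There is a linear measurement error model, covered by Example 1 below, in which the unit-weight root $\tilde\beta$ on the true model satisfies*
$$\tilde\beta_1-\beta_{01}=\{1+o(1)\}s/n+O_p(n^{-1/2}).$$
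*If $s^3/n^2\to\infty$, then with probability tending to one there is no $\lambda$ for which $\tilde\beta$ solves the unit-weight penalized equations.*

Thus $d^5/n\to0$ can be replaced by $s^2/n\to0$ for the original estimator, and the exponent 2 cannot be lowered. For arbitrary procedures we have the following bound, by the standard argument of Wainwright (2009).

**Proposition 2.** *In Example 1 or 2 below, let $X$ be standard normal, and in Example 1 let $\varepsilon$ be standard normal. Suppose that $d-s\to\infty$ and $0<x^2\le\log(d-s+1)/(2n)$. Over vectors $\beta_0$ with $s$ entries equal to $x$ and the rest zero, every selection procedure has maximal error probability at least $1/2-o(1)$.*

For $d\ge2s$ and $B\le d$, the signal size in (2.4) is therefore optimal up to a constant. Moreover, $\|\beta_0\|\le R_0$ forces $\beta_{\min}\le R_0/\sqrt s$. Once $s\log(d-s+1)\ge2R_0^2n$, even this largest possible signal cannot be recovered. So the condition $s\log d\le cn$ is also optimal up to its constant.

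## 3. Semi-parametric measurement error models

Now let an error-free covariate $Z\in[0,1]$ enter the model through an unknown function $\theta_0(Z)\in\mathbb R^m$, with $m$ fixed. Any other error-free covariates are included in $D$. As in Ma and Carroll (2006), replace $\theta_0(Z)$ by a parameter $\alpha$, and let $S(D,\beta,\alpha)=(\mathcal L^{\mathrm T},\Psi^{\mathrm T})^{\mathrm T}$ be an estimating function for $(\beta,\alpha)$. Its value $(\mathcal L^0,\Psi^0)$ at $(\beta_0,\theta_0(Z))$ is assumed to have mean zero given $Z$.

Divide $[0,1]$ into bins of equal length $h$, and let $l(z)$ be the bin containing $z$. For each $b$, we solve (2.2) with
$$Q^b=n^{-1}\sum_i\omega_{ib}\mathcal L(D_i,\beta,\alpha_{l(Z_i)}),$$
jointly with the equations
$$\sum_{i:\,l(Z_i)=l}\omega_{ib}\Psi(D_i,\beta,\alpha_l)=0\quad\text{for every bin }l.\tag{3.1}$$
Let $J(z)$ be the conditional mean, given $Z=z$, of the Jacobian of $S$ at $(\beta_0,\theta_0(z))$. Define
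$$\mathcal U(z)=J_{I\alpha}(z)J_{\alpha\alpha}(z)^{-1},\quad A=E\{J_{II}(Z)-\mathcal U(Z)J_{\alpha I}(Z)\},\quad F_1=\operatorname{cov}\{\mathcal L_I^0-\mathcal U(Z)\Psi^0\}.$$

**Theorem 3.** *Assume conditions (B1)–(B3) in the Appendix, with Hölder exponent $\nu\in(1/4,1]$. There are constants $c,C>0$, depending only on $C_0$ and $m$, with the following property. Suppose that $B=o(n)$, $nh^{4\nu}\to0$, and*
$$(s+h^{-1})\log(nd)\le cn,\qquad C\sqrt{\log(nd)/n}\le\lambda\le\beta_{\min}/(a+1).$$
*With probability tending to one, the $B$ systems have solutions for which (2.3) has the signs of $\beta_0$ in all penalized coordinates. For every non-random unit vector $v$,*
$$\sqrt{n/(1+B^{-1})}\;v^{\mathrm T}F_1^{-1/2}A(\hat\beta_I-\beta_{0I})\xrightarrow{\mathrm D}N(0,1).$$

The matrices $A$ and $F_1$ are those in Theorem 4 of Ma and Li (2010), which assumes $d^5/n\to0$ and two derivatives of $\theta_0$. We need less smoothness because the weights permit far more than $\sqrt n$ bins.

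## 4. Computation and examples

### 4.1. An algorithm

Theorem 2 asserts that certain solutions exist. We now find them by iterative hard thresholding with an enlarged sparsity level (Blumensath and Davies (2009); Jain, Tewari and Kar (2014)).

Let $\Pi_K$ keep the $K$ entries of largest modulus and set the others to zero. For a step size $\eta$, define $\mathcal T$ coordinatewise: it sends $y$ to $0$ if $|y|\le\eta\lambda$, and otherwise to $ry/|y|$, where $r+\eta p'_\lambda(r)=|y|$. Put $\bar S(\beta)=n^{-1}\sum_iS(D_i,\beta)$, and let $R_0$ be a known bound on $\|\beta_0\|$.

1. Start at zero and repeat the following $\lceil\log n\rceil$ times. Replace $\beta$ by $\Pi_K\{\beta+\eta\bar S(\beta)\}$, and project the result onto the ball of radius $R_0$.
2. For each $b$, start at the output of stage 1 and iterate $\beta\mapsto\Pi_K\mathcal T\{\beta+\eta Q^b(\beta)\}$.

**Theorem 4.** *Assume the conditions of Theorem 2 and conditions (C1)–(C3) in the Appendix, with monotonicity constant $\gamma$. Take $\eta=\gamma/C_0^2$ and $a\ge1+8/\gamma$. There are $c,c_1,\varrho>0$, depending only on $C_0$, $R_0$ and $\gamma$, with the following property. Let $K=\lfloor c_1n/\log(nd)\rfloor$ and $s\log d\le cn$. With probability tending to one, for every $b$:*

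(i) *$\hat\beta^b$ is the only solution of (2.2) within distance $\varrho$ of $\beta_0$ that has at most $K$ non-zero entries.*

(ii) *The $k$th iterate of stage 2 is within $(1-\eta\gamma/8)^k$ of $\hat\beta^b$, and it vanishes outside $I$ after $O(\log n)$ iterations.*

The conclusions of Theorem 2 therefore hold for the output of $O(\log n)$ iterations. The algorithm does not use $s$.

### 4.2. Examples

In both examples $W=X+U$, where $U$ has mean zero and known covariance $\Sigma$, and is independent of $(X,Y)$. Zero rows of $\Sigma$ represent error-free covariates. We assume that $\|\beta_0\|\le R_0$, that the eigenvalues of $EXX^{\mathrm T}$ are bounded away from zero, and that $v^{\mathrm T}X$ and $v^{\mathrm T}U$ are uniformly sub-Gaussian over unit vectors $v$. The law of $X$ is otherwise arbitrary.

***Example 1.*** Let $Y=X^{\mathrm T}\beta_0+\varepsilon$, where $\varepsilon$ is independent of $X$, centered and uniformly sub-Gaussian, with variance bounded away from zero. We use the corrected score $S=W(Y-W^{\mathrm T}\beta)+\Sigma\beta$.

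***Example 2.*** Let $Y$ be binary with $\Pr(Y=1|X)=H(X^{\mathrm T}\beta_0)$, where $H(t)=1/(1+e^{-t})$, and let $U$ be normal. We use
$$S=W\{Y-H(t)\}+\Sigma\beta H'(t),\qquad t=W^{\mathrm T}\beta+(Y-\tfrac12)\beta^{\mathrm T}\Sigma\beta.$$
For complex $\beta$, the imaginary part of $t$ is truncated to $[-1,1]$. This function belongs to the conditional score family of Stefanski and Carroll (1987). It is also the exact correction of a reweighted error-free score, in the spirit of Huang and Wang (2001).

**Corollary 1.** *In both examples, conditions (A1)–(A3) and (C1)–(C3) hold and $\|F^{-1}\|$ is bounded. Hence Theorems 1, 2 and 4 apply.*

## 5. Discussion

Our assumptions and those of Ma and Li (2010) are not nested. They use two derivatives and four moments, whereas we use analyticity and exponential tails. For general estimating equations, no fixed number of derivatives can give our range. Indeed, a functional $f(\mu)$ of an $s$-dimensional normal mean can be appended to $\mu$ as an extra parameter. For suitable $f$ with $k$ bounded derivatives, the minimax error is then at least of order $(s/n)^{k/2}$ (Koltchinskii and Zhilova (2021)).

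For a score defined by an integral equation, as in Tsiatis and Ma (2004), our conditions must be checked model by model. Theorem 3 is an existence result, and Theorem 4 does not cover its equations. We have not optimized the constants or studied a data-driven choice of $\lambda$.

## Appendix

*Regularity conditions for Theorems 1 and 2.* The constant $C_0\ge1$ does not depend on $n$.

(A1) $\|ES^0\|=o(n^{-1/2})$ and $\|J_{II}^{-1}\|\le C_0$.

(A2) There is a real symmetric matrix $G=G(D)\succeq\mathrm{Id}$, defining a norm $\|v\|_D=(v^*Gv)^{1/2}$, such that $S(D,\cdot)$ extends holomorphically to $\{\beta\in\mathbb C^d:\|\beta-\beta_0\|_D<1\}$. On that set, $|v^{\mathrm T}\{S(D,\beta)-S^0\}|\le\|v\|_D$ for all $v\in\mathbb C^d$.

(A3) Put $T=\operatorname{tr}G_{II}$ and $\xi=\{(T+\|S_I^0\|^2)/(C_0s)\}^{1/2}$. For all $x\ge0$ and $j\notin I$,
$$\|E\{e^\xi(G+S^0S^{0\mathrm T})\}\|\le C_0,\qquad \Pr\{T>C_0(s+x)\}\le e^{-x},\qquad Ee^{(G_{jj}+|S_j^0|)/C_0}\le2.$$

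The small bias allowed in (A1) is used for Theorem 3. In the examples, $G$ is a multiple of $\mathrm{Id}+WW^{\mathrm T}$. Local uniqueness in Theorem 1 means uniqueness subject to $\max_i\|\beta-\beta_0\|_{D_i}\le\epsilon$, for a small constant $\epsilon$.

In the proofs of Theorems 1 and 2, $C$ denotes constants that depend only on $C_0$. We first choose $\epsilon\le1/4$ small, then $c$ small, and then $n$ large. Put $\kappa=C_0(s+4\log n)$. Since $d\ge s$, we have $s\log n\le2s\log d+\sqrt n\log n$, and so
$$\kappa\log n\le Ccn.\tag{1}$$
Write $S(u)=S(D,\beta_0+u)$, and let $S^{(i)}$, $\xi_i$ and $\|\cdot\|_{D_i}$ refer to observation $i$. Dots denote derivatives in $u$. For $\|u\|_D\le1/2$, Cauchy's estimates give
$$|v^{\mathrm T}\dot S(u)x|\le2\|v\|_D\|x\|_D,\qquad|v^{\mathrm T}\ddot S(u)[x,y]|\le16\|v\|_D\|x\|_D\|y\|_D.\tag{2}$$

*An exponential inequality for Theorem 1.* The following is a variant of an inequality of Dzhaparidze and van Zanten (2001). For a filtration $(\mathcal F_k)$, let $E_k$ denote expectation given $\mathcal F_{k-1}$.

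**Lemma 1.** *Let real variables $\zeta_k$ and non-negative variables $\chi_k,\psi_k,\xi_k$, $k\le n$, be adapted. Suppose that*
$$|\zeta_k|\le\chi_k+\psi_k,\quad|E_k\zeta_k|\le n^{-3/2},\quad\chi_k\le C\sqrt s\,\xi_k/n,\quad E_k(e^{\xi_k}\chi_k^2+\psi_k^2)\le C/n^2.$$
*Then, for $1\le t\le n/s$,*
$$\Pr\Big\{\max_{l\le n}\Big|\sum_{k\le l}\zeta_k\Big|>(2C+5)\sqrt{t/n},\ \ \sum_k\psi_k^2\le C/n\Big\}\le2e^{-t}.$$

**Proof.** Let $\tau=\sqrt{nt}/(2C)$, so that $2\tau\chi_k\le\xi_k$. When $\psi_k\le\chi_k$, use $e^x\le1+x+x^2e^{|x|}$. Otherwise use $e^{x-x^2}\le1+x+x^2$. In both cases,
$$\exp(\tau\zeta_k-4\tau^2\psi_k^2)\le1+\tau\zeta_k+4\tau^2(e^{\xi_k}\chi_k^2+\psi_k^2).$$
Thus $\exp\sum_{k\le l}(\tau\zeta_k-4\tau^2\psi_k^2-\tau n^{-3/2}-4C\tau^2n^{-2})$ is a supermartingale. The probability that it ever exceeds $e^t$ is at most $e^{-t}$. The same holds for $-\zeta_k$. □

**Proof of Theorem 1.** We treat one set of weights $\omega_i$ and combine the $B$ sets at the end. As in Lindeberg's method, we insert the observations one at a time. The successive roots turn out to be almost a martingale.

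*Step 1. Reduction to a finite population.* For $j\notin I$ and $1\le t\le n$, Bernstein's inequality gives
$$\Pr\Big\{\Big|n^{-1}\sum_i\omega_iS_j^{(i)}(0)\Big|>C\sqrt{t/n}\Big\}\le4e^{-t}.\tag{3}$$
Subtracting $S_j^0$ from $S_j$ changes $Q_j$ by this average and leaves the root unchanged. We may therefore assume that $S_j^0=0$ for $j\notin I$.

By (A3), the event
$$T\le\kappa,\qquad\xi\le4\log n,\qquad\max_{j\notin I}G_{jj}\le2C_0n$$
fails with probability at most $Cn^{-4}$. Since $ET^2\le Cs^2$ and $E\|S_I^0\|^2\le Cs$, conditioning on this event changes $ES_I^0$ and $J_{II}$ by $O(1/n)$.

Draw $N=n^{18}$ points from the conditional law, and let $P$ be their empirical distribution. The entries of $S_I^0$, $\dot S_{II}(0)$ and $e^\xi(G+S^0S^{0\mathrm T})_{II}$, and the variables $e^\xi G_{jj}$, are bounded by $n^6$. By Hoeffding's inequality, each has $P$-mean within $n^{-2}$ of its expectation, except with probability $2e^{-n^2/2}$.

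Let $\mathcal V$ consist of all vectors in $\mathbb C^I$ and the $d$ coordinate vectors. Since $d\le e^n$, with probability tending to one we have, for all $v\in\mathcal V$,
$$\|PS^0\|=o(n^{-1/2}),\quad\|P\dot S_{II}(0)-J_{II}\|\le C/n,\quad P\{e^\xi(\|v\|_D^2+|v^{\mathrm T}S^0|^2)\}\le C\|v\|^2.\tag{4}$$

The unconditional law of $n$ draws from $P$ is within $n^2/N+Cn^{-3}$ of the original sample law in total variation. We may thus sample the $D_i$ from $P$ and condition on a $P$ satisfying (4). Our bounds will be uniform in $P$.

Under the original law, (A3) and the exponential Markov inequality show that the event
$$\mathcal C=\Big\{\max_{j\notin I}n^{-1}\sum_iG_{jj}(D_i)\le3C_0\Big\}$$
has probability tending to one. After discarding a set of $P$ of vanishing probability, the same is true given $P$.

Let $\|u\|_*$ be the maximum of $\|u\|_D$ over the atoms of $P$. For $u\in\mathbb C^I$, a random $x\in\mathbb C^I$ and a fixed atom $D$, the bound $T\le\kappa$ gives
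$$\|u\|\le\|u\|_*\le\sqrt\kappa\,\|u\|,\qquad E\|x\|_D^2\le\kappa\|Exx^*\|.\tag{5}$$

*Step 2. A path of roots.* For $u\in\mathbb C^I$ with $\|u\|_*<1$, define
$$M(u)=P\{S(u)-S^0\},\qquad\Phi_k(u)=n^{-1}\Big\{\sum_{i\le k}\omega_iS^{(i)}(u)+(n-k)M(u)\Big\}.$$
These functions are holomorphic, $\Phi_0(0)=0$, and $\Phi_n(u)=Q(\beta_0+u)$. Let $\mathcal F_k$ be generated by $(D_i,\omega_i)$, $i\le k$, and put $\mu_k=P+n^{-1}\sum_{i\le k}\delta_{D_i}$. Let $\mathcal A_k$ be the event that
$$\mu_k(\|v\|_D^2)\le C\|v\|^2\ \text{ for all }v\in\mathcal V,\qquad\|\dot\Phi_{k,II}(0)-J_{II}\|\le\epsilon.$$

We use the matrix Bernstein inequality (Tropp (2012), Theorem 1.6). If independent centered $s\times s$ matrices $V_i$ satisfy $\|V_i\|\le r$, and both $\|\sum EV_iV_i^*\|$ and $\|\sum EV_i^*V_i\|$ are at most $r$, then
$$\Pr\Big(\Big\|\sum V_i\Big\|\ge x\Big)\le2s\exp\{-x^2/(2r+2rx/3)\}.$$
By (2) and (4), this applies with $r=C\kappa/n$ to the centered versions of $G_{II}(D_i)/n$ and $\omega_i\dot S_{II}^{(i)}(0)/n$. Together with (1), it gives $\Pr(\mathcal C\setminus\bigcap_k\mathcal A_k)\le1/n$.

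Set $u_0=0$. Call step $k$ *active* if $\mathcal A_l$ holds and $\|u_l\|_*\le\epsilon$ for all $l<k$. This event belongs to $\mathcal F_{k-1}$. At an inactive step, set $u_k=u_{k-1}$.

At an active step, write $u=u_{k-1}$, which by induction is a root of $\Phi_{k-1,I}$. Put $R=\Phi_{k-1}-M/n$, so that $\Phi_k=R+\omega_kS^{(k)}/n$. Let $\Phi$ be any of $\Phi_{k-1}$, $R$ and $M$. For $\|x\|_*\le1/2$, $v\in\mathcal V$ and $y,y'\in\mathbb C^I$, (2) yields
$$\begin{aligned}|v^{\mathrm T}\dot\Phi(x)y|&\le C\|v\|\|y\|,\\ |v^{\mathrm T}\ddot\Phi(x)[y,y']|&\le32\mu_{k-1}(\|v\|_D\|y\|_D\|y'\|_D)\le C\|v\|\|y\|\|y'\|_*.\end{aligned}\tag{6}$$

For $\|x\|_*\le2\epsilon$ and $|z|\le3$, the Jacobians of $\Phi_{k-1,I}$ and $R_I+zS_I^{(k)}/n$ are therefore within $C\epsilon+C\kappa/n\le1/(2C_0)$ of $J_{II}$. Their inverses have norm at most $2C_0$. The map
$$x\mapsto x-J_{II}^{-1}\{R_I(x)+zS_I^{(k)}(x)/n\}$$
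has Lipschitz constant $1/2$ on the ball $\|x-u\|\le\epsilon/\sqrt\kappa$. It moves $u$ by at most $C(1+|z|\sqrt s\,\xi_k)/n$, which by (1) is less than half the radius.

Its iterates, started at $u$, converge uniformly in $z$ to a fixed point $u(z)$. Hence $u(z)$ is holomorphic for $|z|<3$. Define $u_k=u(\omega_k)$, $\Delta_k=u_k-u$ and $u'=u(0)$. The point $u'$ is $\mathcal F_{k-1}$-measurable. Since $\xi_k\ge C_0^{-1/2}$,
$$\|\Delta_k\|\le C\sqrt s\,\xi_k/n,\qquad\|u'-u\|\le C/n.\tag{7}$$
Finally, put $e_k=\Phi_k(u_k)-\Phi_{k-1}(u_{k-1})$, whose $I$-block is zero. At inactive steps, let $\Delta_k=0$ and $e_k=0$.

*Step 3. Conditional variances.* At an active step,
$$e_k=\dot\Phi_{k-1}(u)\Delta_k+\rho_k+\{\omega_kS^{(k)}(u_k)-M(u_k)\}/n,\tag{8}$$
where $\rho_k$ is the Taylor remainder of $\Phi_{k-1}$. For a unit $v\in\mathcal V$, (6) and the Cauchy–Schwarz inequality give
$$|v^{\mathrm T}\rho_k|^2\le C\|\Delta_k\|^2\mu_{k-1}(\|v\|_D^2\|\Delta_k\|_D^2).$$
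Let $\sigma^2=\|E_k(e^{\xi_k}\Delta_k\Delta_k^*)\|$, which is finite. Apply (5) and (7), first with $\xi_k\le4\log n$ and then with $\xi_k^2\le2e^{\xi_k}$. This gives
$$E_k(e^{\xi_k}|v^{\mathrm T}\rho_k|^2)\le C(\kappa\log n/n)^2\sigma^2,\qquad E_k|v^{\mathrm T}\rho_k|^2\le C(\kappa/n)^2\sigma^2.\tag{9}$$

In direction $v$, the last term of (8) is at most $C\{|v^{\mathrm T}S^{(k)}(0)|+\|v\|_{D_k}\}/n$. Solve the $I$-block of (8) for $\Delta_k$, noting that $\dot\Phi_{k-1,II}(u)^{-1}$ is bounded and $\mathcal F_{k-1}$-measurable. Then (1), (4) and (9) give $\sigma\le Cc\sigma+C/n$. For small $c$,
$$\sigma\le C/n.\tag{10}$$

*Step 4. Conditional means.* This is the only step that uses the higher moments of $\omega$. Given $\mathcal F_{k-1}$ and $D_k$, apply (2.1) to
$$f(z)=R\{u(z)\}+zS^{(k)}\{u(z)\}/n-\dot R(u')\{u(z)-u\}.$$
Here $f(0)=R(u')+\dot R(u')(u-u')$ and $f'(0)=S^{(k)}(u')/n$. Averaging over $D_k$, we obtain
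$$E_k\{e_k-\dot R(u')\Delta_k\}=\{R(u')+\dot R(u')(u-u')-R(u)\}+\{M(u')-M(u)+PS^0\}/n.$$
By (4)–(7), the right side is at most $C\sqrt\kappa/n^2+o(n^{-3/2})=o(n^{-3/2})$ in every unit direction of $\mathcal V$. Its $I$-block controls $E_k\Delta_k$, and its other coordinates then control $E_ke_k$. Thus
$$\|E_k\Delta_k\|+\|E_ke_k\|_\infty=o(n^{-3/2}),\tag{11}$$
with a non-random bound that is uniform in $k$. Together with (10), this implies
$$\|E\{(u_k-u_l)(u_k-u_l)^*\mid\mathcal F_l\}\|\le C/n,\qquad0\le l\le k\le n.\tag{12}$$

*Step 5. Tail bounds.* Fix a unit $v\in\mathbb C^I$. Apply Lemma 1 to the real and imaginary parts of $v^{\mathrm T}\Delta_k$, with $\chi_k=|v^{\mathrm T}\Delta_k|$ and $\psi_k=0$. For $j\notin I$, apply it to the real and imaginary parts of $e_{kj}$, with
$$\chi_k=|\Phi_{k-1,j}(u_k)-\Phi_{k-1,j}(u_{k-1})|,\qquad\psi_k=CG_{jj}(D_k)^{1/2}/n.$$
Its hypotheses follow from (4) and (6)–(11). For $1\le t\le n/s$, we get
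$$\Pr\Big(\max_k|v^{\mathrm T}u_k|>C\sqrt{t/n}\Big)\le4e^{-t},\qquad\Pr\Big(\mathcal C,\ \Big|\sum_ke_{kj}\Big|>C\sqrt{t/n}\Big)\le4e^{-t}.\tag{13}$$

Take $t=20\log n$, and let $v$ run through an orthonormal eigenbasis of $G_{II}(D)$ for each atom $D$. There are at most $n^{19}$ such vectors. Except with probability $4/n$,
$$\max_k\|u_k\|_*\le C\sqrt{\kappa\log n/n}\le\epsilon.$$
Hence, on $\mathcal C$ and outside an event of probability $5/n$, every $\mathcal A_k$ holds and every step is active. Then $\beta_0+u_n$ is a root, and $Q(\beta_0+u_n)=\sum_ke_k$.

The function $\Phi_n$ involves only the sample points. By (2) and $\mathcal A_n$, the Jacobian of $\Phi_{n,I}$ is within $1/(2C_0)$ of $J_{II}$ on the convex set $\max_i\|u\|_{D_i}\le\epsilon$. The root is therefore unique there.

Since $B=o(n)$, all this holds simultaneously for the $B$ sets of weights. Apply (3) and (13) to each coordinate and each $b$, with $t=2\min\{t_n,\log(nd)\}$. As $dBe^{-t}\to0$, the uniform bound follows. Finally, (12) gives $E\|u_n\|^2\le Cs/n$ for each $b$, which proves the Euclidean rate. □

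**Proof of Theorem 2.** Take $t_n=n\lambda^2/(4C^2)$ in Theorem 1. Its bound becomes $\lambda/2$. The penalized coordinates in $I$ then have modulus above $a\lambda$, and their real parts have the correct signs. This proves (i).

For (ii), put $r_k=v^{\mathrm T}\{J_{II}\Delta_k+\omega_kS_I^{(k)}(0)/n\}$ at active steps, and $r_k=0$ otherwise. By (8),
$$-r_k=v^{\mathrm T}\{\dot\Phi_{k-1,II}(u_{k-1})-J_{II}\}\Delta_k+v^{\mathrm T}\rho_k+n^{-1}v^{\mathrm T}[\omega_k\{S^{(k)}(u_k)-S^{(k)}(0)\}-M(u_k)].$$
Use (2), (4), (6), (9), (10) and $\|\Delta_k\|_*\le C\kappa\xi_k/n$ to obtain
$$n^2E_k|r_k|^2\le C\Big[\|\{\dot\Phi_{k-1,II}(0)-J_{II}\}^{\mathrm T}v\|^2+\mu_{k-1}(\|v\|_D^2\|u_{k-1}\|_D^2)+(\kappa/n)^2\Big].$$
The first term has expectation at most $C\kappa/n$, by independence and (4). So does the $P$-part of the second term, by (5) and (12).

For the sample part, fix $i<k$ and write $u_{k-1}=u_{i-1}+\Delta_i+(u_{k-1}-u_i)$. The first summand is independent of $D_i$, so (5) and (12) apply to it. The second satisfies $\|\Delta_i\|_*\le C\kappa\xi_i/n$. For the third, apply (5) and (12) given $\mathcal F_i$. Thus
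$$E(\|v\|_{D_i}^2\|u_{k-1}\|_{D_i}^2)\le C\kappa/n.$$

We conclude that $\sum_kE|r_k|^2\le C\kappa/n^2=o(1/n)$. Also $E_kr_k=o(n^{-3/2})$, by (4) and (11). Therefore
$$E\Big|\sum_kr_k\Big|^2=o(1/n).\tag{14}$$
Taking real parts and averaging over $b$ proves (2.5). That statement involves only the data and the weights, so it also holds under the original law.

We have $|\bar\omega_i|\le2$ and $E\bar\omega_i^2=1+B^{-1}$. By (A3) and (1),
$$E|v^{\mathrm T}S_I^0|^3\le C\sqrt s\,E(\xi|v^{\mathrm T}S_I^0|^2)\le C\sqrt s=o(\sqrt n).\tag{15}$$
Lyapunov's theorem, with $F^{-1/2}v$ in place of $v$, completes (ii).

For (iii), let $g=J_{II}^{-\mathrm T}v$. Given the data, the variables $n^{-1/2}\sum_i(\operatorname{Re}\omega_{ib}-1)g^{\mathrm T}S_I^{(i)}(0)$ are independent over $b$ and centered. Their variance is $V_n=n^{-1}\sum_i\{g^{\mathrm T}S_I^{(i)}(0)\}^2$, and their fourth moment is at most $CV_n^2$. By (15), $V_n=g^{\mathrm T}Fg+o_p(1)$. By (14), the remainders change $n$ times the sample variance by $o_p(1)$. □

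**Proof of Proposition 1.** For (i), only (11) needs a new proof. Set $\omega_k=1$ in (8), and let $v\in\mathcal V$ be a unit vector. By (9) and (10), $E_k|v^{\mathrm T}\rho_k|\le C\kappa/n^2$. Replacing $u_k$ by $u_{k-1}$ and using (2) and (7) shows that
$$E_kv^{\mathrm T}\{S^{(k)}(u_k)-M(u_k)\}=v^{\mathrm T}PS^0+O(\kappa/n).$$
Since now $\kappa=o(\sqrt n)$, (11) follows as before.

For (ii), let $X$ be centered normal with unit variances and $\operatorname{cov}(X_1,X_d)=1/2$, all other covariances being zero. Only $X_1$ has measurement error, and $U_1$ and $\varepsilon$ are standard normal. Take $\beta_{01}=1$, $\beta_{0j}=s^{-1/2}$ for $2\le j\le s$, and all other coefficients zero.

Write data columns in boldface. Let $\Pi$ project onto the orthogonal complement of $\mathbf X_2,\dots,\mathbf X_s$. It has rank $r=n-s+1$ and is independent of $(\mathbf X_1,\mathbf X_d,\mathbf U_1,\boldsymbol\varepsilon)$. The quadratic forms below have variance $O(n)$, so
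$$\tilde\beta_1=\frac{\mathbf W_1^{\mathrm T}\Pi\mathbf Y}{\mathbf W_1^{\mathrm T}\Pi\mathbf W_1-n}=\frac r{2r-n}+O_p(n^{-1/2}),$$
$$\bar S_d(\tilde\beta)=n^{-1}\mathbf X_d^{\mathrm T}\Pi(\mathbf Y-\mathbf W_1\tilde\beta_1)=\frac r{2n}(1-\tilde\beta_1)+O_p(n^{-1/2}).$$
The first claim follows.

Now let $s^3/n^2\to\infty$. With probability tending to one, the $d$th equation requires $\lambda\ge s/(3n)$. The entries of $\tilde\beta_I$ are almost surely non-zero, so the equations in $I$ require $a\lambda\le\|\tilde\beta\|/\sqrt s$. The corrected Gram matrix on $I$ tends to the identity in norm, and hence $\|\tilde\beta\|=O_p(1)$. The two requirements are incompatible. □

**Proof of Proposition 2.** Consider the supports $\{1,\dots,s-1,j\}$ for $s\le j\le d$. Even if $X$ is revealed, the Kullback–Leibler divergence between any two of these models is at most $nx^2$. By Fano's inequality, the error probability is at least $1-(nx^2+\log2)/\log(d-s+1)$. □

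*Regularity conditions for Theorem 3.*

(B1) The density of $Z$ lies between $1/C_0$ and $C_0$. The norms of $J_{\alpha\alpha}(z)^{-1}$, $A^{-1}$ and $F_1^{-1}$ are at most $C_0$.

(B2) For every $z$, conditions (A2) and (A3) hold given $Z=z$, at the point $(\beta_0,\theta_0(z))$. Here the coordinates of $\alpha$ are added to $I$, and $e^\xi$ is replaced by $e^{\xi+\|\Psi^0\|/C_0}$. Also, $\operatorname{tr}G_{\alpha\alpha}\le C_0$.

(B3) $\|\theta_0(z)-\theta_0(z')\|+\|J(z)-J(z')\|\le C_0|z-z'|^\nu$ for all $z,z'$.

**Proof of Theorem 3.** Write $\alpha_l=h^{-1/2}\vartheta_l$, and let $\Lambda=\Lambda(Z)$ map $(\beta,\vartheta)$ to $(\beta,\alpha_{l(Z)})$. Then $\|E\Lambda^{\mathrm T}\Lambda\|\le C_0$. Our system is (2.2) for
$$S^h(D,\beta,\vartheta)=\Lambda^{\mathrm T}S\{D,\Lambda(\beta,\vartheta)\},$$
with $\vartheta$ unpenalized. Its set $I'$ of relevant coordinates has size $s'=s+m/h$. We check (A1)–(A3) at the point $\beta=\beta_0$, $\alpha_l=E\{\theta_0(Z)\mid l(Z)=l\}$. Let $S^{h0}$ be the value of $S^h$ there.

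Put $y=(0,\alpha_{l(Z)}-\theta_0(Z))$, so that $\|y\|_D\le Ch^\nu\le1/4$. By (2), condition (A2) holds with $G^h=\mathrm{Id}+16\Lambda^{\mathrm T}G\Lambda$. Moreover,
$$|v^{\mathrm T}S^{h0}|\le|(\Lambda v)^{\mathrm T}S^0|+\|\Lambda v\|_D,\qquad\operatorname{tr}G^h_{I'I'}\le C(s'+T),$$
$$\operatorname{tr}G^h_{I'I'}+\|S^{h0}_{I'}\|^2\le Cs'(1+\xi^2+\|\Psi^0\|^2).$$
So (B2) implies (A3) with a larger constant.

By (2), the conditional mean of $S(D,\beta_0,\alpha_{l(Z)})$ given $Z$ is $J(Z)y+O(h^{2\nu})$ in norm. Within each bin, $y$ has mean zero and $J$ varies by $O(h^\nu)$. Since $\Lambda$ is constant on bins, $\|ES^{h0}\|=O(h^{2\nu})=o(n^{-1/2})$.

Let $\bar Z$ be the midpoint of the bin containing $Z$. The mean Jacobian $J^h$ equals $E\{\Lambda^{\mathrm T}J(\bar Z)\Lambda\}+O(h^\nu)$ in norm. The $\vartheta$-block of the leading matrix is block diagonal, with a bounded inverse by (B1). Its Schur complement within $I'$ is $A+O(h^\nu)$. This proves (A1).

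Block inversion also shows that, for each unit vector $v$, the variable $v^{\mathrm T}A\{(J^h_{I'I'})^{-1}S^{h0}_{I'}\}_I$ differs from $v^{\mathrm T}\{\mathcal L_I^0-\mathcal U(Z)\Psi^0\}$ by $O(h^\nu)$ in $L_2$. Its variance is thus $v^{\mathrm T}F_1v+o(1)$. The theorem follows from Theorem 2(i), (2.5), (15) and Lyapunov's theorem. □

*Regularity conditions for Theorem 4.*

(C1) $\|\beta_0\|\le R_0$. The function in (A2) has a known extension, not necessarily holomorphic, to the complex ball $\|\beta\|\le R_0+1$. On that ball, $|v^{\mathrm T}\{S(D,\beta)-S(D,\beta')\}|\le\|v\|_D\|\beta-\beta'\|_D$.

(C2) $E\exp\{(\|v\|_D^2+|v^{\mathrm T}S^0|)/C_0\}\le2$ for every real unit vector $v$.

(C3) $ES^0=0$. For a constant $\gamma>0$ and all real $\beta$ with $\|\beta\|\le R_0+1$, we have $(\beta-\beta_0)^{\mathrm T}ES(D,\beta)\le-\gamma\|\beta-\beta_0\|^2$.

Let $\|x\|_{(2K)}$ be the Euclidean norm of the $2K$ entries of $x$ of largest modulus. Constants may now also depend on $R_0$ and $\gamma$.

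**Lemma 2.** *There are $\varrho\in(0,1]$ and $c_1>0$ such that, with probability tending to one,*
$$\|\bar S(\beta)-ES(D,\beta)\|_{(2K)}\le\gamma\varrho/32\tag{16}$$
*for all real $K$-sparse $\beta$ with $\|\beta\|\le R_0$, and*
$$\|Q^b(\beta)-Q^b(\beta')-J(\beta-\beta')\|_{(2K)}\le\gamma\|\beta-\beta'\|/8\tag{17}$$
*for all $b$ and all complex $K$-sparse $\beta,\beta'$ within distance $\varrho$ of $\beta_0$.*

**Proof.** Let $v$ and $y$ range over $2K$-sparse vectors of norm at most one, and let $\beta$ range as in (16). For $L>0$, the variables
$$\|v\|_D^2,\quad|v^{\mathrm T}S^0|,\quad(\|v\|_D-L)_+^2,\quad\omega v^{\mathrm T}\dot S(0)y,\quad v^{\mathrm T}S(D,\beta)$$
are uniformly sub-exponential. Take a net of fixed mesh on each support. For large $n$, each argument then ranges over at most $e^{3c_1n}$ points. Fix any tolerance. If $c_1$ is small, Bernstein's inequality puts all the sample means within that tolerance of their expectations on the nets, except with exponentially small probability.

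The square root of the first sample mean is a norm in $v$, and the second sample mean is a seminorm. Their bounds on the nets therefore give bounds $C\|v\|$ on each support. By (C1), all five sample means are then $C$-Lipschitz on each support. So the approximation holds everywhere, to any prescribed accuracy. This gives (16).

For (17), put $y=\beta-\beta'$ and $w=\|\beta-\beta_0\|_D+\|\beta'-\beta_0\|_D$. Use (2) when $w\le1/2$, and (C1) otherwise:
$$|v^{\mathrm T}\{S(D,\beta)-S(D,\beta')-\dot S(0)y\}|\le16\|v\|_D\|y\|_D\min(1,w)\le16\|y\|_D\{(\|v\|_D-L)_++Lw\}.$$
By the Cauchy–Schwarz inequality, the sample mean of the right side is at most $C\|y\|(\delta^{1/2}+L\varrho)$. Here $\delta$ bounds the sample means of $(\|v\|_D-L)_+^2$. Choose $L$ large, then $\varrho$ small, and then the accuracy of the approximation. This proves (17). □

**Proof of Theorem 4.** Let $y$ be supported on $I$. Each entry of $x$ in $I$ that $\Pi_K$ discards is no larger than each of at least $K-s$ retained entries outside $I$. Hence
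$$\|\Pi_Kx-y\|\le q\|x-y\|_{(2K)},\qquad q=1+\sqrt{s/(K-s)}.\tag{18}$$
Put $\delta=\eta\gamma$, which is at most one. For small $c$, we have $q\le1+\delta/16$.

Conditions (C1) and (A3) give $\|ES(D,\beta)\|\le C_0\|\beta-\beta_0\|$. Together with (C3), this yields
$$\|\beta-\beta_0+\eta ES(D,\beta)\|\le(1-\delta/2)\|\beta-\beta_0\|,$$
and hence $\|\mathrm{Id}+\eta J\|\le1-\delta/2$. By (16) and (18), an iteration of stage 1 turns an error $r$ into at most $(1-\delta/4)r+\delta\varrho/16$. For large $n$, stage 1 therefore ends within $\varrho/3$ of $\beta_0$. Theorem 1 also gives $\|\hat\beta^b-\beta_0\|\le C\sqrt{s\log(nd)/n}\le\varrho/3$.

The slope of $r\mapsto r+\eta p'_\lambda(r)$ is at least $1-\delta/8$, and $\mathcal T$ does not increase moduli. So $\mathcal T$ has Lipschitz constant at most $(1-\delta/8)^{-1}$ in each coordinate. Equation (2.2) is equivalent to $\beta=\mathcal T\{\beta+\eta Q^b(\beta)\}$. By (17) and (18), an iteration of stage 2 multiplies the distance to $\hat\beta^b$ by at most
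$$q(1-3\delta/8)/(1-\delta/8)\le1-\delta/8.$$
The iterates thus remain within $\varrho$ of $\beta_0$. This proves the rate and the uniqueness.

Finally, $\|Q^b(\hat\beta^b)\|_\infty\le\lambda/2$. Once an iterate is within $\eta\lambda/2$ of $\hat\beta^b$, the next one vanishes outside $I$. □

**Proof of Corollary 1.** Here constants depend on the bounds assumed in Section 4.2. Take $G=C(\mathrm{Id}+WW^{\mathrm T})$ with $C$ large. In Example 1, (A2) and (C1) are immediate. In Example 2, they follow because $H$, $H'$ and $H''$ are bounded on $|\operatorname{Im}t|\le1$, and no truncation occurs when $\|\beta-\beta_0\|_D<1$.

In both examples, $W$ is sub-Gaussian and $S^0$ is sub-exponential in every direction. This gives (C2) and the last part of (A3). A net argument gives the tail bound for $T$. By Minkowski's inequality, the $L_r$ norm of $\xi$ is at most $Cr/\sqrt{C_0}$ for $r\ge2$. Thus $Ee^{2\xi}\le2$ for large $C_0$, and the first part of (A3) follows from the Cauchy–Schwarz inequality.

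Condition (C3) implies (A1), so it remains to check (C3) and the bound on $F^{-1}$. In Example 1, both follow from
$$ES(D,\beta)=-E(XX^{\mathrm T})(\beta-\beta_0),\qquad E(S^0|X,\varepsilon)=X\varepsilon.$$

In Example 2, Gaussian integration by parts gives
$$E(S|X,Y)=X\,E\{Y-H(t)|X,Y\}.\tag{19}$$
Put $\ell=X^{\mathrm T}\beta$, $\ell_0=X^{\mathrm T}\beta_0$ and $\tau=\beta^{\mathrm T}\Sigma\beta$, and let $V\sim N(0,\tau)$. Then $E(S|X)=Xg(\ell)$, where, with expectations over $V$,
$$g(\ell)=H(\ell_0)E\{1-H(\ell+V+\tau/2)\}-\{1-H(\ell_0)\}EH(\ell+V-\tau/2).$$
The identity $H(x)=e^x\{1-H(x)\}$ and exponential tilting of $V$ give
$$EH(\ell+V-\tau/2)=e^\ell E\{1-H(\ell+V+\tau/2)\}.$$
Hence $g(\ell_0)=0$ for every $\tau$, and in particular $ES^0=0$. Also $g'<0$, and $g'\le-c_L<0$ on $[-L,L]$, uniformly over bounded $\tau$. Therefore
$$(\beta-\beta_0)^{\mathrm T}ES(D,\beta)\le-c_LE\{(\ell-\ell_0)^2\,1(|\ell|\le L,\ |\ell_0|\le L)\}.$$
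For a large constant $L$, sub-Gaussianity makes the last expectation at least $E(\ell-\ell_0)^2/2$. This proves (C3).

At $\beta_0$, the scalar factor in (19) is bounded away from zero when $|\ell_0|\le L$. The same truncation argument then bounds $v^{\mathrm T}Fv$ from below. □
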